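# KMS bundles on simple C\*-algebras with arbitrary trace simplex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elliott and Sato realized every proper simplex bundle with a one-point fibre over 0 as the KMS bundle of a periodic flow on the Jiang–Su algebra $\mathcal Z$. We prove the analogous theorem, with fibre $T(A)$ over 0, for every unital simple separable $\mathcal Z$-stable C\*-algebra $A$ that has traces, all of them quasidiagonal. We also prove it for every unital Kirchberg algebra. We do not assume real rank zero, compactness of the bundle, or the UCT. For bundles with no empty fibre, $\mathcal Z$-stability is not needed either, and we obtain an approximately inner flow. An example shows that the hypothesis on traces cannot be omitted.

## 1. Introduction

A *proper simplex bundle* $(S,\pi)$ is a second countable locally compact Hausdorff space $S$ with a proper continuous map $\pi:S\to\mathbb R$, subject to two conditions. Each fibre $S_\beta=\pi^{-1}(\beta)$ is a possibly empty Choquet simplex, and the space $\operatorname{Aff}(S)$ of continuous fibrewise affine real functions separates points.

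For a flow on a unital separable C\*-algebra $A$, the pairs $(\omega,\beta)$ with $\omega$ a $\beta$-KMS state form such a bundle, the *KMS bundle* [BEK, ET]. Its fibre over 0 consists of the invariant tracial states. It is therefore the whole trace simplex $T(A)$ if the flow is *trace-fixing*, meaning that it fixes every tracial state. This is automatic if projections separate traces.

To my knowledge, the best previous realization results on a prescribed unital algebra $A$ are the following. Each gives a $2\pi$-periodic flow with KMS bundle $S$, assuming $S_0\cong T(A)$.

* Elliott and Thomsen [ET]: $A$ is a simple infinite-dimensional AF algebra.
* Elliott and Sato [ES], extending [EST]: $A$ is separable, $\mathcal Z$-stable, and has a unique tracial state.
* Neagu [Ne, Theorem B]: $A$ is simple, separable, nuclear, $\mathcal Z$-stable, stably finite, of real rank zero, satisfies the UCT, and $S$ is compact.
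* Neagu [Ne, Theorem A], extending [EST]: $A$ is a Kirchberg algebra satisfying the UCT.

All of these build a model algebra and identify it by a classification theorem. We prove the following.

**Theorem A.** *Let $A$ be a unital, simple, separable, infinite-dimensional C\*-algebra with $T(A)\neq\emptyset$, all of whose tracial states are quasidiagonal. Let $(S,\pi)$ be a proper simplex bundle with $S_0$ affinely homeomorphic to $T(A)$.*

*(a) If $A$ is $\mathcal Z$-stable, there is a trace-fixing $2\pi$-periodic flow on $A$ with KMS bundle isomorphic to $(S,\pi)$.*

*(b) If $\pi(S)=\mathbb R$, there is an approximately inner flow on $A$ with KMS bundle isomorphic to $(S,\pi)$. It can also be chosen $2\pi$-periodic if $A$ has property (SP), that is, if every nonzero hereditary subalgebra contains a nonzero projection.*

**Theorem B.** *Let $A$ be any unital Kirchberg algebra. Every proper simplex bundle with $S_0=\emptyset$ is isomorphic to the KMS bundle of a $2\pi$-periodic flow on $A$.*

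**Corollary C.** *Let $A$ be unital, simple, separable, nuclear and infinite-dimensional, and let $(S,\pi)$ be a proper simplex bundle.*

*(a) If $A$ is $\mathcal Z$-stable, then $S$ is the KMS bundle of a trace-fixing flow on $A$ if and only if $S_0\cong T(A)$. The flow can be chosen $2\pi$-periodic.*

*(b) If $T(A)\ne\emptyset$, then $S$ is the KMS bundle of an approximately inner flow on $A$ if and only if $S_0\cong T(A)$ and $\pi(S)=\mathbb R$.*

*Proof.* All tracial states on $A$ are quasidiagonal. This is [TWW] under the UCT and [Li, Theorem 1.3] in general. A traceless $\mathcal Z$-stable $A$ is a Kirchberg algebra [Rø]. Theorems A and B now give sufficiency. Necessity is clear in (a). In (b) it follows from [PS]: an approximately inner flow on a unital algebra with a trace has KMS states for every $\beta$. ∎

The recent preprint [Li] is used only in this corollary, and only for tracial algebras outside the UCT class. In particular, the case of all unital classifiable algebras does not depend on it. Part (b) also applies to algebras that are not $\mathcal Z$-stable, such as Villadsen's.

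In the monotracial case, [ES] needs neither simplicity nor quasidiagonality. With several traces, some hypothesis on them is necessary.

**Theorem D.** *There are a unital, simple, separable, exact, $\mathcal Z$-stable C\*-algebra $A$ and a proper simplex bundle with $S_0=T(A)\neq\emptyset$ that is not the KMS bundle of any flow on $A$.*

**Method.** We prove Theorem A by successive bounded perturbations of a flow. Quasidiagonality and excision give matrix blocks on which a large subalgebra of $A$ acts through finite-dimensional representations. This step borrows an idea from inner quasidiagonality [BK]. On the multiplicity algebras of these blocks we place Hamiltonians with prescribed, very large partition functions. They do not affect $\beta=0$, but they dominate the KMS states elsewhere. To obtain periodicity without projections, we use an equivariant version of the construction of Jiang and Su [JS]. From [ES] we use only the realization of bundles whose fibres have at most one point.

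## 2. Preliminaries

Tensor products are minimal, and unital subalgebras contain the ambient unit. We write $X\subset_\delta C$ if every element of $X$ is within $\delta$ of $C$.

A tracial state is *quasidiagonal* if it is a pointwise limit of $\operatorname{tr}\circ\phi_n$, where the $\phi_n$ are unital completely positive (u.c.p.) maps into matrix algebras that are asymptotically multiplicative in norm. Such traces are preserved by convex combinations, matrix amplifications, and pullbacks along unital \*-homomorphisms [Br].

We use three facts about KMS states.

**(K1)** Let $\theta^n,\theta$ be flows on a unital C\*-algebra, with invariant unital subalgebras $\mathcal B_n,\mathcal B$ respectively. Suppose that $\operatorname{dist}(x,\mathcal B_n)\to0$ and $\theta^n_t(x)\to\theta_t(x)$ for all $x\in\mathcal B$ and $t\in\mathbb R$. Let $\omega_n\to\omega$ be states, let $\beta_n\to\beta\ne0$, and suppose that $\omega_n|_{\mathcal B_n}$ is $\beta_n$-KMS for $\theta^n$. Then $\omega|_{\mathcal B}$ is $\beta$-KMS for $\theta$.

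This follows by dominated convergence from the characterization [BR, 5.3.12] of the KMS condition:
$$\int f(t)\,\omega(x\theta_t(y))\,dt=\int f(t+i\beta)\,\omega(\theta_t(y)x)\,dt\qquad(\hat f\in C_c^\infty).$$

**(K2)** Let $\alpha,\gamma$ be flows on unital algebras. Suppose that $\gamma$ has exactly one $\beta$-KMS state $\varphi$; if $\beta=0$, suppose that $\varphi$ is the only tracial state. Then the $\beta$-KMS states of $\alpha\otimes\gamma$ are the states $\omega\otimes\varphi$ with $\omega$ $\beta$-KMS for $\alpha$. Indeed, if $\psi$ is KMS and $x\ge0$, then $\psi(x\otimes\cdot)$ is KMS, hence a multiple of $\varphi$. If $\gamma$ has no $\beta$-KMS state, neither does $\alpha\otimes\gamma$.

**(K3)** A continuous, fibre-preserving, fibrewise affine bijection between proper simplex bundles is proper, and hence is an isomorphism.

We identify Laurent polynomials in $\zeta=e^{-\beta}$ with functions of $\beta$. By Pólya's theorem, if such a polynomial $p$ is strictly positive for $\zeta>0$, then $(1+\zeta)^Np$ has nonnegative coefficients for large $N$.

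The restrictions of $\operatorname{Aff}(S)$ to a fibre contain the constants and separate points. They are therefore dense in $\operatorname{Aff}(S_\beta)$.

**Lemma 1.** *Let $I\subset\pi(S)$ be compact, let $\Gamma\subset\operatorname{Aff}(S)$ be finite, and let $\eta,\kappa>0$. There are finitely many nonnegative $f_i\in\operatorname{Aff}(S)$, points $s_i\in S$ with $\beta_i=\pi(s_i)\in I$, and compact sets $L_i\subset(\beta_i-\kappa,\beta_i+\kappa)$ such that:*

* *$f_i$ vanishes off $\pi^{-1}(L_i)$, and $0\notin L_i$ unless $\beta_i=0$;*
* *$\sum_if_i\le1$, with equality on $\pi^{-1}(I)$;*
* *$|g-\sum_ig(s_i)f_i|<\eta$ on $\pi^{-1}(I)$ for $g\in\Gamma$.*

*Proof.* Fix $\beta\in I$. By [LL, Theorem 5.2], $\operatorname{Aff}(S_\beta)$ is the closure of an increasing union of spans of peaked partitions of unity. So there are a partition of unity $(f_i)$ in $\operatorname{Aff}(S_\beta)$ and points $s_i\in S_\beta$ satisfying the last inequality on $S_\beta$.

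After a small perturbation, the $f_i$ are strictly positive on $S_\beta$ and are restrictions of elements of $\operatorname{Aff}(S)$ with sum 1. By properness, the strict inequalities persist over a compact neighbourhood of $\beta$. We take this neighbourhood inside $(\beta-\kappa,\beta+\kappa)$, and avoiding 0 if $\beta\neq0$.

Cover $I$ by the interiors of finitely many such neighbourhoods. Multiply the corresponding families by subordinate nonnegative functions of $\pi$ whose sum is at most 1 and equals 1 over $I$. ∎

## 3. Hamiltonians with prescribed partition functions

A *graded space* is a finite-dimensional Hilbert space $V$ with a self-adjoint operator $H_V$ having integer spectrum. It is determined by its *character* $\chi_V(\beta)=\operatorname{Tr}e^{-\beta H_V}$. The spaces $\mathbb C^n$ carry the zero operator. The graded unitaries between two isomorphic graded spaces form a path-connected set.

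Call $(V,W)$ *admissible* if the dimensions are coprime and at least 2, and 0 is an eigenvalue of both $H_V$ and $H_W$. Put
$$Z_{V,W}=\{f\in C([0,1],B(V\otimes W)): f(0)\in B(V)\otimes1,\ f(1)\in1\otimes B(W)\},$$
with the flow $\operatorname{Ad}e^{itH_{V\otimes W}}$.

Extremal KMS states are factorial, so they factor through point evaluations. Hence the $\beta$-KMS states of $Z_{V,W}$ are
$$f\mapsto\int\frac{\operatorname{Tr}(f(t)e^{-\beta H_{V\otimes W}})}{\chi_V(\beta)\chi_W(\beta)}\,d\mu(t),\qquad\mu\in\operatorname{Prob}[0,1].\tag{3.1}$$
For $\beta=0$, these are all the tracial states.

**Lemma 2.** *For admissible $(V,W)$, the algebra $Z_{V,W}$ embeds unitally and equivariantly in $\mathcal Z$, equipped with a $2\pi$-periodic flow that has exactly one $\beta$-KMS state for each $\beta$.*

*Proof.* Put $X=\mathbb C\oplus W$, $m=\dim X$ and $X'=\mathbb C\oplus V^{\oplus m}$. The pair $V_1=V\otimes X$, $W_1=W\otimes X'$ is admissible. Since $V\otimes W$ contains $\mathbb C$, there is a graded space $U$ with $X\otimes X'\cong X'\oplus X\oplus U$. Comparing characters gives
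$$X\oplus U\cong W_1,\qquad X'\oplus U\cong V_1^{\oplus m}.$$

For $f\in Z_{V,W}$, set
$$\xi(f)(t)=\big(f(\tfrac t2)\otimes1_{X'}\big)\oplus\big(f(\tfrac{1+t}2)\otimes1_X\big)\oplus\big(f(\tfrac12)\otimes1_U\big).$$
Write $f(0)=a\otimes1$, $f(\frac12)=b$ and $f(1)=1\otimes c$. There are graded unitaries onto $V_1\otimes W_1$, independent of $f$, that carry $\xi(f)(0)$ to $(a\oplus b)\otimes1_{W_1}$ and $\xi(f)(1)$ to $1_{V_1}\otimes(c\oplus b^{\oplus m})$. Conjugating by a path of graded unitaries joining them gives a unital equivariant embedding $Z_{V,W}\to Z_{V_1,W_1}$.

Iterate this construction. The eigenvalue maps of an $n$-fold composite are $2^{-n}$-Lipschitz, and they include $t\mapsto(l+t)/2^n$ for all $0\le l<2^n$. The second property makes the limit simple.

Restriction of a state (3.1) along this composite replaces $\mu$ by a convex combination of its pushforwards under the eigenvalue maps. The weights do not depend on $\mu$. By the Lipschitz bound, the limit has exactly one $\beta$-KMS state for each $\beta$, and exactly one tracial state. A simple monotracial infinite-dimensional limit of prime dimension drop algebras is $\mathcal Z$ [JS, Theorem 6.2]. ∎

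**Standing conventions for Sections 3–6.** Let $A$ and $S$ be as in Theorem A. Identify $S_0$ with $T(A)$, fix $\tau_*\in T(A)$, and put $K=\pi(S)$, which is closed.

For part (a), list the algebras $Z_{V,W}$ as $Z_1,Z_2,\dots$, with each admissible pair occurring infinitely often up to isomorphism. Let $Z_l\subset Y_l\cong\mathcal Z$ be as in Lemma 2. For part (b), put $Z_l=Y_l=\mathbb C$.

Let $Y=\bigotimes_lY_l$, with the product flow $\gamma$. Write $Y_{[m]}$ and $Z_{[m]}$ for the products of the first $m$ factors. By (K2), $\gamma$ has a unique $\beta$-KMS state $\varphi_\beta$. It is a product state, and by uniqueness it depends continuously on $\beta$. Put
$$\mathcal A=A\otimes Y,\qquad\sigma=\mathrm{id}\otimes\gamma .$$

On $A\otimes Z_{[m]}\subset A\otimes C([0,1]^m,M_N)$, we have $\sigma_t=\operatorname{Ad}e^{itH}$ for some $H\in M_N$ with integer spectrum. For self-adjoint $h\in A\otimes Z_{[m]}$ and $z\in\mathbb C$, put
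$$w^h_z=e^{iz(H+h)}e^{-izH},\qquad\theta^h_t=\operatorname{Ad}w^h_t\circ\sigma_t.$$
By the Dyson expansion, $w^h_z-1$ lies in every $\sigma$-invariant C\*-subalgebra of $A\otimes Z_{[m]}$ that contains $h$.

A *Hamiltonian in* a subalgebra $B\subset A$ is a self-adjoint element $h$ of some $B\otimes Z_{[m]}$. In part (a), and in the (SP) case of part (b), we also require $w^h_{2\pi}=1$. Then $\theta^h$ is $2\pi$-periodic.

Define completely positive maps $E^h_\beta:\mathcal A\to A$ by
$$E^h_\beta(x)=(\mathrm{id}\otimes\varphi_\beta)\big((w^h_{i\beta/2})^*\,x\,w^h_{i\beta/2}\big).$$
They have the following properties.

**(H1)** $E^h_\beta(1)$ is invertible. For fixed $m$, $E^h_\beta(x)$ is norm continuous in $(h,\beta,x)$.

**(H2)** Let $h$ be a Hamiltonian in a unital subalgebra $B$. Then $E^h_\beta(B\otimes Y)\subset B$. The $\beta$-KMS states of $\theta^h$ on $B\otimes Y$ are exactly the normalizations of the functionals
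$$x\mapsto\tau(E^h_\beta(x))=(\tau\otimes\varphi_\beta)(xw^h_{i\beta}),\qquad\tau\in T(B).$$
This is (K2) combined with Araki's perturbation theorem [BR, 5.4.4–5.4.5].

**(H3)** Fix a Hamiltonian $h\in A\otimes Z_{[m]}$. If $C\subset A$ is unital and $\operatorname{dist}(h,C\otimes Z_{[m]})$ is small enough, there is a Hamiltonian in $C\otimes Z_{[m]}$ within any prescribed distance of $h$.

To see this, take a self-adjoint $h_1\in C\otimes Z_{[m]}$ near $h$. In the periodic cases, $u=w^{h_1}_{2\pi}=e^{2\pi i(H+h_1)}$ is near 1 and commutes with $H+h_1$. Use $h_1-\frac1{2\pi i}\log u$.

**Lemma 3.** *Let $D\ne0$ be a hereditary subalgebra of $A$ and let $L\subset\mathbb R\setminus\{0\}$ be compact. Let $g_j:L\to[0,\infty)$ be finitely many continuous functions, let $\delta,R>0$, and let $m\in\mathbb N$. There are $m'>m$ and Hamiltonians $k_j\in D\otimes Z_{m+1}\otimes\dots\otimes Z_{m'}$ with the following property. For every bounded positive trace $\tau$ on $D$ and every $\beta\in L$, there is $c\ge R\|\tau\|$ such that*
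$$\big|(\tau\otimes\varphi_\beta)(w^{k_j}_{i\beta}-1)-c\,g_j(\beta)\big|\le c\,\delta\quad\text{for all }j.$$

*Proof.* For $\tau=0$, take $c=0$. If $0\ne d\in D_+$, simplicity gives $1=\sum_{l=1}^nx_l^*dx_l$ with $x_l\in A$. For $y\in D_+$ we then have $\tau(y)=\sum_l\tau(d^{1/2}x_lyx_l^*d^{1/2})$. Therefore
$$\tau(d)\ge c_d\|\tau\|,\tag{3.2}$$
with $c_d>0$ independent of $\tau$. Also, $Q=(d^{1/2}x_kx_l^*d^{1/2})_{k,l}$ is a nonzero projection in $M_n(D)$.

*Part (a).* Let $g$ be an integer Laurent polynomial that is nonnegative on $\mathbb R$ and vanishes at $\beta=0$. We construct a Hamiltonian $k\in D\otimes Z_{V,W}$ such that
$$(\tau\otimes\varphi_\beta)(w^k_{i\beta}-1)=(\tau\otimes\operatorname{Tr})(Q)\,g(\beta).\tag{3.3}$$

This suffices. Approximate $g_j$ within $\delta$ on $L$ by $(1-\zeta)^2q_j^2$, where $q_j\in\mathbb Q[\zeta]$. Apply (3.3) to $g=N(1-\zeta)^2q_j^2$, where $N$ is large and clears all denominators, using tensor factors beyond the $m$-th. Then $c=N(\tau\otimes\operatorname{Tr})(Q)$ works, by (3.2).

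Choose a Laurent polynomial $a$ with nonnegative integer coefficients and constant term at least 2, such that both $a(1+ng)$ and $a(1+ng)+g$ have nonnegative coefficients. By Pólya's theorem, a large power of $1+\zeta$ multiplied by $M\sum_{|l|\le M}\zeta^l$ will do, for $M$ large. Let
$$\chi_X=a,\qquad W=\mathbb C^n\otimes X,\qquad V=W\oplus\mathbb C.$$
The pair $(V,W)$ is admissible.

Both $a+g\chi_V$ and $a+g\chi_W$ are characters of graded spaces of dimension $\dim X$. Choose self-adjoint $b_V,b_W\in B(X)$ such that $H_X+b_V$ and $H_X+b_W$ have these characters.

The graded space $T=(X\otimes W)\oplus X$ is isomorphic to $V\otimes X$. Its two descriptions give graded unitaries $u_0,u_1:\mathbb C^n\otimes T\to V\otimes W$, through the identifications
$$\mathbb C^n\otimes T=(W\otimes W)\oplus W=V\otimes W,\qquad\mathbb C^n\otimes T\cong V\otimes(\mathbb C^n\otimes X)=V\otimes W.$$
In the first description put $b_0=(b_V\otimes1_W)\oplus0$. In the second put $b_1=1_V\otimes b_W$.

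Both $H_T+b_0$ and $H_T+b_1$ have character $\chi_T+g\chi_V\chi_W$. Join them by a path $H_T+b_t$ in their unitary orbit, and join $u_0$ to $u_1$ by graded unitaries $u_t$. Define
$$k(t)=u_t(Q\otimes b_t)u_t^*.$$
Then $k(0)=((Q\otimes b_V)\oplus0)\otimes1_W$ and $k(1)=1_V\otimes(Q\otimes b_W)$, so $k\in D\otimes Z_{V,W}$. Moreover,
$$H_{V\otimes W}+k(t)=u_t\big(Q\otimes(H_T+b_t)+(1-Q)\otimes H_T\big)u_t^*$$
has integer spectrum, so $k$ is a Hamiltonian. The same formula gives
$$(\tau\otimes\operatorname{Tr})\big(e^{-\beta(H_{V\otimes W}+k(t))}-e^{-\beta H_{V\otimes W}}\big)=(\tau\otimes\operatorname{Tr})(Q)\,(g\chi_V\chi_W)(\beta)$$
for every $t$. Now (3.1) yields (3.3).

*Part (b).* Approximate each $g_j$ by a rational polynomial that is strictly positive for $\zeta>0$. Pólya's theorem then gives nonzero characters $p$ and $p_j(\beta)=\operatorname{Tr}e^{-\beta b_j}$ with $|p_j/p-g_j|<\delta/2$ on $L$.

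Let $r\ge2\max_jp_j(0)$. Since $D$ is simple and non-elementary, there is a \*-homomorphism $\psi:C_0(0,1]\otimes M_r\to D$ with $\|\psi(t\otimes1)\|=1$. If $A$ has (SP), then $D$ contains a copy of $M_r$, and we let $\psi$ factor through evaluation at 1. For $N\in\mathbb N$, put
$$k_j=\psi\big(t\otimes((b_j+N)\oplus(b_j-N)\oplus0)\big).$$
In the (SP) case this element has integer spectrum.

Write $\tau\circ\psi=\int\operatorname{Tr}(\cdot)\,d\mu$. Then $\|\mu\|\le\|\tau\|$. By (3.2), for each $\varepsilon>0$, the ratio $\mu((1-\varepsilon,1])/\|\tau\|$ has a positive lower bound independent of $\tau$. We have
$$\tau(e^{-\beta k_j}-1)=2\int\big(\cosh(N\beta t)\,p_j(\beta t)-p_j(0)\big)\,d\mu(t).$$

Put $c=2p(\beta)\int\cosh(N\beta t)\,d\mu(t)$. As $N\to\infty$, we have $c/\|\tau\|\to\infty$, and the normalization of $\cosh(N\beta t)\,d\mu(t)$ concentrates at $t=1$. Both statements hold uniformly in $\beta\in L$ and $\tau\ne0$. Hence $\tau(e^{-\beta k_j}-1)/c\to p_j(\beta)/p(\beta)$ uniformly, and a large $N$ works. ∎

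## 4. Finite-dimensional blocks inside $A$

**Lemma 4.** *Let $B\subset A$ be unital, and let $\Lambda=\Lambda_0\sqcup\Lambda_1$ be a nonempty finite set. Let $\rho_j\in T(A)$ for $j\in\Lambda_0$, and let $\rho_j\in T(B)$ be quasidiagonal for $j\in\Lambda_1$. Let $\mathcal F\subset A$ and $\mathcal G\subset\mathcal F\cap B$ be compact, and let $\delta>0$.*

*There exist $r\in\mathbb N$, nonzero orthogonal projections $P_j\in M_r$ ($j\in\Lambda$), a nonzero hereditary subalgebra $D\subset A$, an embedding $\iota:M_r\otimes D\to A$, unital subalgebras $C_1\subset C\subset A$, and a unital \*-homomorphism $\lambda:C\to M_r$ such that:*

1. *$c\,\iota(z)=\iota((\lambda(c)\otimes1)z)$ for $c\in C$ and $z\in M_r\otimes D$.*
2. *Every $P_j$ commutes with $\lambda(C_1)$. For $j\in\Lambda_0$, it commutes with $\lambda(C)$.*
3. *$\mathcal F\subset_\delta C$ and $\mathcal G\subset_\delta C_1$.*
4. *Every state of $A$ extending $t_j=\operatorname{Tr}(P_j\lambda(\cdot))/\operatorname{Tr}P_j$ is within $\delta$ of $\rho_j$ on $\mathcal G$. For $j\in\Lambda_0$, this holds on $\mathcal F$.*

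*Proof.* We may assume that $\mathcal F$ and $\mathcal G$ are finite. Put $\mathcal F_j=\mathcal F$ for $j\in\Lambda_0$ and $\mathcal F_j=\mathcal G$ for $j\in\Lambda_1$. Represent $A$ irreducibly on a Hilbert space $\mathcal H$. Then $A$ contains no nonzero compact operator.

*Projections on $\mathcal H$.* Choose u.c.p. maps $\phi_j:A\to M_{r_j}$ that are nearly multiplicative on $\mathcal F_j\cup\mathcal F_j^*$, with $\operatorname{tr}\circ\phi_j$ near $\rho_j$ on $\mathcal F_j$. For $j\in\Lambda_1$ this uses Arveson's extension theorem.

Apply the matrix form of Glimm's lemma [Da, II.5.2] to $\bigoplus_j\phi_j$. It gives isometries $U_j:\mathbb C^{r_j}\to\mathcal H$ with orthogonal ranges such that $U_j^*aU_j$ is arbitrarily near $\phi_j(a)$ on any prescribed finite set. Then
$$(aU_j-U_j\phi_j(a))^*(aU_j-U_j\phi_j(a))\approx\phi_j(a^*a)-\phi_j(a)^*\phi_j(a).$$
So $P_j=U_jU_j^*$ commutes with $\mathcal F_j$ as nearly as we wish.

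The simple algebra $A$ has a quasidiagonal trace, so it is quasidiagonal. By [BO, 7.2.5], there is a finite rank projection $P\ge\sum_jP_j$ that commutes with $\mathcal F$ as nearly as we wish. Identify $PB(\mathcal H)P$ with $M_r$, using an orthonormal basis $\xi_1,\dots,\xi_r$.

For $a\in\mathcal F$, let $x_a$ be the block diagonal part of $PaP$ with respect to those $P_j$ for which $a\in\mathcal F_j$, together with the complement of their sum. With $\delta'=\delta/4$, we can arrange that
$$\|aP-x_a\|<\delta',\qquad\|Pa-x_a\|<\delta',$$
and that $\operatorname{Tr}(P_jx_a)/\operatorname{Tr}P_j$ is within $\delta'$ of $\rho_j(a)$ whenever $a\in\mathcal F_j$.

*Transfer into $A$.* By Kadison transitivity, $a\mapsto aP$ maps $A\cap\{P\}'$ onto $M_r$. Cones over matrix algebras are projective [Lo]. So there is a \*-homomorphism $\Psi:C_0(0,1]\otimes M_r\to A\cap\{P\}'$ with $\Psi(f)P=f(1)$.

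Put $e=\Psi(t\otimes e_{11})$ and $A_1=\overline{eAe}$. Let $v_k=\Psi(t\otimes e_{k1})=u_ke$ be the polar decomposition in $A^{**}$. The formula $\iota(e_{kl}\otimes d)=u_kdu_l^*$ defines an embedding $M_r\otimes A_1\to A$, with $\iota(x\otimes e)=\Psi(t\otimes x)$.

The vector state $\omega$ of $\xi_1$ is pure on $A_1$. By [AAP, 2.2], there is a net of positive norm-one elements $d_\nu\in A_1$ with
$$\|d_\nu yd_\nu-\omega(y)d_\nu^2\|\to0\qquad(y\in A_1).$$
Replacing $d_\nu$ by $\min(2d_\nu,1)$ preserves this. We may thus assume that $d_\nu$ acts as a unit on a nonzero hereditary subalgebra $D_\nu\subset A_1$.

Since $e\xi_1=\xi_1$, we have $\|(1-e)d_\nu\|\to0$. Put $q_\nu=\iota(1\otimes d_\nu)$. For $y\in A$, we have $v_k^*yv_l\in A_1$ and $\omega(v_k^*yv_l)=\langle y\xi_l,\xi_k\rangle$. Hence
$$\|q_\nu yq_\nu-\iota(PyP\otimes d_\nu^2)\|\to0.$$
Applying this to $y^*y$ and $yy^*$ gives $\|yq_\nu\|\to\|yP\|$ and $\|q_\nu y\|\to\|Py\|$.

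The element $e_\nu=1-(1-d_\nu)(1-e)(1-d_\nu)\in A_1$ acts as a unit on $D_\nu$, and $e_\nu\to e$. For $a\in\mathcal F$, put
$$a'=(1-q_\nu)\big(a-\iota(x_a\otimes e)\big)(1-q_\nu)+\iota(x_a\otimes e_\nu).$$
For large $\nu$, we have $\|a-a'\|<3\delta'$ for all $a\in\mathcal F$. Fix such a $\nu$ and let $D=D_\nu$.

Left and right multiplication by $a'$ on $\iota(M_r\otimes D)$ are given by $x_a\otimes1$. Let $C$ be generated by 1 and all the $a'$. Let $C_1$ be generated by 1 and the $a'$ with $a\in\mathcal G$. The action of $C$ on $\iota(M_r\otimes D)$ defines $\lambda$, with $\lambda(a')=x_a$. Assertions 1–4 follow. ∎

## 5. The inductive step

A *stage* is a triple $(B,h,\Phi)$ consisting of a unital subalgebra $B\subset A$, a Hamiltonian $h$ in $B$, and a continuous fibrewise affine map $\Phi$ from $S$ to the state space of $\mathcal A$. We require that, for each $s\in S$,
$$\Phi(s)=\rho_s\circ E^h_{\pi(s)}$$
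for some positive functional $\rho_s$ on $A$ whose restriction to $B$ is a multiple of a quasidiagonal tracial state. By (H2), $\Phi(s)$ is $\pi(s)$-KMS for $\theta^h$ on $B\otimes Y$.

For a stage and a self-adjoint $x\in\mathcal A$, put
$$d(x)=\operatorname{dist}(x,B\otimes Y),\qquad e(x)=\max_{\tau\in S_0}|\Phi(\tau)(x)-(\tau\otimes\varphi_0)(x)|,$$
$$M_\beta(x)=\max\{\omega(x):\omega\text{ is a }\beta\text{-KMS state for }\theta^h\text{ on all of }\mathcal A\}.$$
Fix a metric on $S$. For $0<\varepsilon<1$, put
$$I_\varepsilon=K\cap[-1/\varepsilon,1/\varepsilon],\qquad J_\varepsilon=\{\beta\in I_\varepsilon:|\beta|\ge\varepsilon\}.$$

**Proposition 5.** *Let $(B,h,\Phi)$ be a stage, let $F\subset\mathcal A_{sa}$ be finite, and let $0<\varepsilon<1$. Write*
$$\Delta(x)=\varepsilon+4d(x),\qquad m_\beta(x)=\max\{\Phi(s)(x):|\pi(s)-\beta|\le\varepsilon\}\quad(\beta\in K).$$
*There is a stage $(B',h',\Phi')$, with associated quantities $d',e',M'$, such that the following hold for $x\in F$.*

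1. *$d'(x)\le\varepsilon$ and $e'(x)\le\varepsilon$.*
2. *$\|\theta^{h'}_t(x)-\theta^h_t(x)\|\le\Delta(x)$ for $|t|\le1/\varepsilon$.*
3. *$|\Phi'(s)(x)-\Phi(s)(x)|$ is at most $\Delta(x)$ if $\pi(s)\in J_\varepsilon$, and at most $\Delta(x)+e(x)$ if $\pi(s)\in I_\varepsilon$.*
4. *If $\pi(s)=\pi(s')\in J_\varepsilon$ and $\Phi'(s)=\Phi'(s')$ on $B'\otimes Y$, then $\operatorname{dist}(s,s')<\varepsilon$.*
5. *$M'_\beta(x)\le m_\beta(x)+\Delta(x)$ for $\beta\in J_\varepsilon$.*
6. *If $\beta\in J_\varepsilon$ and a state $\omega$ of $\mathcal A$ is $\beta$-KMS for $\theta^{h'}$ on $B'\otimes Y$, then $\omega(x)\le\max\{m_\beta(x),M_\beta(x)\}+\Delta(x)$.*

*Proof.* Choose $m$ and a finite set $G\subset(B\otimes Y_{[m]})_{sa}$ such that $h\in B\otimes Z_{[m]}$, $1\in G$, and each $x\in F$ is within $d(x)+\varepsilon/8$ of $G$. It suffices to prove 1 for $F$, to prove 4, and to prove 2, 3, 5 and 6 for $x\in G$ with $\varepsilon/2$ in place of $\Delta(x)$.

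Let $\eta>0$. The constants in $O(\eta)$ below depend only on $h$, $G$ and $\varepsilon$, so a sufficiently small $\eta$ gives the result. In the estimates, $\beta$ ranges over $I^+=[-1-1/\varepsilon,1+1/\varepsilon]$. On this interval, $E^h_\beta(1)$ is bounded above and below by positive constants.

**Step 1: discretizing the bundle.** Choose $0<\kappa<\varepsilon$ such that
$$\|E^h_\beta(x)-E^h_{\beta'}(x)\|\le\eta\qquad(x\in G,\ \beta,\beta'\in I^+,\ |\beta-\beta'|\le\kappa).\tag{5.1}$$
Choose a finite set $\Gamma\subset\operatorname{Aff}(S)$ with these properties:

* It contains $s\mapsto\Phi(s)(x)$ for each $x\in G$.
* For each $x\in F$, it contains a function within $\eta$ of $\tau\mapsto(\tau\otimes\varphi_0)(x)$ on $S_0$.
* If $s,s'\in\pi^{-1}(I_\varepsilon)$ and $\operatorname{dist}(s,s')\ge\varepsilon$, then $|g(s)-g(s')|>2\eta$ for some $g\in\Gamma$.

The last property can be arranged by compactness and scaling.

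Apply Lemma 1 to $I_\varepsilon,\Gamma,\eta,\kappa$. Split the index set into $\Lambda_0=\{i:\beta_i=0\}$, which is nonempty, and its complement $\Lambda_1$. The compact set $L=\bigcup_{i\in\Lambda_1}L_i$ avoids 0. The $f_i$ with $i\in\Lambda_0$ vanish over $J_\varepsilon$, so $J_\varepsilon\subset L$.

Put $\rho_j=s_j\in T(A)$ for $j\in\Lambda_0$, and $\rho_j=\rho_{s_j}$ for $j\in\Lambda_1$. Then $\|\rho_j\|=O(1)$.

Let $U_j=(\beta_j-\kappa,\beta_j+\kappa)$. For each $i\in\Lambda_1$, choose a continuous partition of unity $(g_{ij})_{j\in\Lambda_1}$ on $L$, subordinate to the cover formed by $U_i$ and the sets $U_j\setminus L_i$ for $j\ne i$. Put
$$\Psi_{i,\beta}=\sum_{j\in\Lambda_1}g_{ij}(\beta)\Phi(s_j).$$
Then
$$\Psi_{i,\beta}=\Phi(s_i)\quad(\beta\in L_i),\qquad\Psi_{i,\beta}(x)\le m_\beta(x)\quad(\beta\in J_\varepsilon).\tag{5.2}$$

**Step 2: the blocks.** Apply Lemma 4 to the normalized $\rho_j$, restricted to $B$ when $j\in\Lambda_1$. Include in $\mathcal G$ the compact set
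$$\mathcal E=\{E^h_\beta(x):x\in G,\ \beta\in I^+\},$$
and the $B$-coefficients of good approximations to $h$ and to the elements of $G$ by sums of elementary tensors. Take $\mathcal F$ large and $\delta$ small.

Using (H1) and (H3), we obtain a Hamiltonian $h_0\in C_1\otimes Z_{[m]}$ and self-adjoint elements $x^0\in C_1\otimes Y_{[m]}$ for $x\in G$, with $1^0=1$, such that the following hold.

(i) $F\subset_\eta C\otimes Y$. For $x\in G$, $|t|\le1/\varepsilon$ and $\beta\in I^+$,
$$\|x^0-x\|\le\eta,\qquad\|w^{h_0}_t-w^h_t\|\le\eta,\qquad\|E^{h_0}_\beta(x^0)-E^h_\beta(x)\|\le\eta.$$

(ii) Every state extension of $t_j$ is within $\eta$ of $\rho_j/\|\rho_j\|$ on $\mathcal E$. For $j\in\Lambda_0$, this also holds on $(\mathrm{id}\otimes\varphi_0)(F)$.

(iii) Every state of $A$ that is tracial on $C$ is within $\eta$, on $\mathcal E$, of some element of $T(A)$.

Property (iii) follows by compactness. As $\mathcal F$ increases to a dense set and $\delta\to0$, every cluster point of such states is a trace, and weak\* convergence of states is uniform on $\mathcal E$.

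**Step 3: the new algebra and Hamiltonian.** Choose pairwise orthogonal nonzero hereditary subalgebras $D_*$ and $D_i$ ($i\in\Lambda_1$) of $D$. Put
$$N_i=\iota(M_r\otimes D_i),\qquad N=\bigoplus_{i\in\Lambda_1}N_i,\qquad B'=C+N.$$
By Lemma 4(1), $B'$ is a C\*-algebra and each $N_i$ is an ideal of it.

We have $C\cap N=0$. Indeed, an element $c$ of the intersection annihilates $\iota(M_r\otimes D_*)$. So $\lambda(c)=0$, whence $cN=0$ and $c=0$.

For a trace $\tau$ on $B'$ and $i\in\Lambda_1$, define a trace on $D_i$ by $\tau_i(y)=\tau(\iota(e_{11}\otimes y))$.

Define tracial states $\rho_i'$ on $B'$ as follows. For $b=c+\sum_l\iota(z_l)$, with $c\in C$ and $z_l\in M_r\otimes D_l$, put
$$\rho_i'(b)=\begin{cases}t_i(c),&i\in\Lambda_0,\\ (\operatorname{tr}\otimes\tau_*)(\lambda(c)\otimes1+z_i),&i\in\Lambda_1.\end{cases}$$
Each is the pullback of a quasidiagonal trace along a unital \*-homomorphism, so each is quasidiagonal. Also, $\rho'_i$ is nonzero on $N_l$ exactly when $i=l$. Extend each $\rho_i'$ to a state of $A$.

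Traces on $A$ are faithful and $T(A)$ is compact. So there is $c_0>0$ such that, for all $i\in\Lambda_1$, we have $\|\tau_i\|\ge c_0$ whenever $\tau\in T(A)$ or $\tau=\rho_i'$.

For each $i\in\Lambda_1$, apply Lemma 3 to $D_i$, $L$ and the functions $g_{ij}\|\rho_j\|/\operatorname{Tr}P_j$, with $\delta=\eta/r$ and $R=1/(c_0\eta)$. This gives Hamiltonians $k_{ij}$ that use only tensor factors beyond the $m$-th. Put
$$k=\sum_{i,j\in\Lambda_1}(\iota\otimes\mathrm{id})(P_j\otimes k_{ij}),\qquad h'=h_0+k.$$

The summands of $k$ lie in pairwise orthogonal $\sigma$-invariant subalgebras that commute with $C_1\otimes Y_{[m]}$. Hence
$$w^{h'}_z=w^{h_0}_zw^k_z,\qquad w^k_z=1+\sum_{i,j}(\iota\otimes\mathrm{id})\big(P_j\otimes(w^{k_{ij}}_z-1)\big).\tag{5.3}$$
Thus $h'$ is a Hamiltonian in $B'$, and $\theta^{h'}_t(x^0)=\theta^{h_0}_t(x^0)$. Together with (i), this proves assertion 2 and the bound on $d'$.

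**Step 4: the new KMS states.** Let $\tau\in T(B')$. Let $\omega$ be any state of $\mathcal A$ that is proportional to $\tau\circ E^{h'}_\beta$ on $B'\otimes Y$. Put
$$z_{ij}=(\tau_i\otimes\varphi_\beta)(w^{k_{ij}}_{i\beta}-1).$$
For $c\in C_1$ and $y\in D_i$, we have $\tau(c\,\iota(P_j\otimes y))=\operatorname{Tr}(P_j)\,t_j(c)\,\tau_i(y)$. Also, $t_j$ is a trace on $C_1$, and $\varphi_\beta$ is a product state. So (H2) and (5.3) give, for $x\in G$,
$$\tau(E^{h'}_\beta(x^0))=\tau(E^{h_0}_\beta(x^0))+\sum_{i,j\in\Lambda_1}z_{ij}\operatorname{Tr}(P_j)\,t_j(E^{h_0}_\beta(x^0)).\tag{5.4}$$

By (i) and (iii), there is $\bar\tau\in T(A)$ such that the first term is $\bar\tau(E^h_\beta(x))+O(\eta)$ for all $x\in G$. We write this as
$$c_*\big(\omega_*(x)+O(\eta)\big),\qquad c_*=\bar\tau(E^h_\beta(1)).$$
Here $\omega_*$ is a $\beta$-KMS state for $\theta^h$ on $\mathcal A$, and both $c_*$ and $1/c_*$ are $O(1)$.

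Now suppose that $\beta\in L$. Lemma 3 supplies numbers $c_i\ge\|\tau_i\|/(c_0\eta)$ with
$$\Big|z_{ij}-c_i\,\frac{g_{ij}(\beta)\|\rho_j\|}{\operatorname{Tr}P_j}\Big|\le\frac{c_i\eta}r .$$
If $g_{ij}(\beta)\ne0$, then (i), (ii) and (5.1) give
$$\|\rho_j\|\,t_j(E^{h_0}_\beta(x^0))=\Phi(s_j)(x)+O(\eta).$$
Since $\sum_j\operatorname{Tr}P_j\le r$, the sum over $j$ in (5.4) equals $c_i(\Psi_{i,\beta}(x)+O(\eta))$. Dividing (5.4) by its value at $x=1$, we obtain
$$\omega(x)=\frac{c_*\omega_*(x)+\sum_ic_i\Psi_{i,\beta}(x)}{c_*+\sum_ic_i}+O(\eta)\qquad(x\in G,\ \beta\in L).\tag{5.5}$$

By (H2) and (5.2), this proves assertion 6.

If $\omega$ is KMS for $\theta^{h'}$ on all of $\mathcal A$, we may take $\tau\in T(A)$. Then every $c_i\ge1/\eta$, so the weight of $\omega_*$ in (5.5) is $O(\eta)$. This proves assertion 5.

**Step 5: the new map.** Let $\omega_{i,\beta}$ be the normalization of $\rho_i'\circ E^{h'}_\beta$. We claim that, for $\beta\in L_i$ and $x\in G$,
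$$\omega_{i,\beta}(x)=\begin{cases}\Phi(s_i)(x)+O(\eta),&i\in\Lambda_1,\\ (s_i\otimes\varphi_0)(x)+O(\eta),&i\in\Lambda_0.\end{cases}\tag{5.6}$$
For $i\in\Lambda_1$, use (5.2) and (5.5), where $c_i\ge1/\eta$ and we may take $c_l=0$ for $l\ne i$. For $i\in\Lambda_0$, the double sum in (5.4) vanishes, and the claim follows from (i), (ii) and (5.1).

Fix $i_0\in\Lambda_0$ and define
$$\Phi'(s)=\sum_if_i(s)\,\omega_{i,\pi(s)}+\Big(1-\sum_if_i(s)\Big)\omega_{i_0,\pi(s)}.$$
By (H1) and convexity of the set of quasidiagonal traces, $(B',h',\Phi')$ is a stage.

Over $I_\varepsilon$, we have $\sum_if_i=1$ and $\Phi(s)(x)=\sum_if_i(s)\Phi(s_i)(x)+O(\eta)$ for $x\in G$. Over $J_\varepsilon$, only indices in $\Lambda_1$ contribute. So (5.6) gives assertion 3.

On $S_0$, only indices in $\Lambda_0$ contribute, and $\omega_{i,0}=\rho_i'\otimes\varphi_0$. By (ii) and the second property of $\Gamma$, we get $e'(x)=O(\eta)$ for $x\in F$. This completes assertion 1.

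Finally, $E^{h'}_\beta$ maps $N_l\otimes Y$ onto $N_l$, because $w^{h'}_{i\beta/2}$ is invertible in $B'\otimes Y$. Thus $\omega_{i,\beta}$ is nonzero on $N_l\otimes Y$ exactly when $i=l$. Under the hypothesis of assertion 4, it follows that $f_i(s)=f_i(s')$ for every $i$. Then $|g(s)-g(s')|<2\eta$ for all $g\in\Gamma$, so $\operatorname{dist}(s,s')<\varepsilon$. ∎

## 6. Proof of Theorem A

Let $(x_n)$ be dense in $\mathcal A_{sa}$. Start with the stage
$$B_0=A,\qquad h_0=0,\qquad\Phi_0(s)=\tau_*\otimes\varphi_{\pi(s)},$$
and with $F_1=\{x_1\}$ and $\varepsilon_1=1/2$.

Given stage $n-1$ and $(F_n,\varepsilon_n)$, Proposition 5 produces a stage $(B_n,h_n,\Phi_n)$. Write $\theta^n=\theta^{h_n}$ and $J_n=J_{\varepsilon_n}$. Choose a finite set $X_n\subset(B_n\otimes Y)_{sa}$ and $\delta_n>0$ with the following two properties.

**(P1)** If $\pi(s)=\pi(s')\in J_n$ and $\operatorname{dist}(s,s')\ge\varepsilon_n$, then $|\Phi_n(s)(x)-\Phi_n(s')(x)|>2\delta_n$ for some $x\in X_n$.

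**(P2)** Let $\theta$ be a flow on $\mathcal A$ with $\|\theta_t(x)-\theta^n_t(x)\|\le\delta_n$ for $x\in X_n$ and $|t|\le1/\delta_n$. Let $\omega$ be $\beta$-KMS for $\theta$, with $\beta\in J_n$. Then there are $\beta'\in J_n$ and a state $\omega'$ of $\mathcal A$, which is $\beta'$-KMS for $\theta^n$ on $B_n\otimes Y$, such that $|\beta-\beta'|\le\varepsilon_n$ and $|\omega-\omega'|\le\varepsilon_n$ on $F_n$.

Property (P1) can be arranged by Proposition 5(4) and compactness. Suppose (P2) failed for every choice. Let $X_n$ increase to a dense set and let $\delta_n\to0$. The resulting counterexamples $(\omega,\beta)$ have a convergent subsequence. By (K1), its limit serves as $(\omega',\beta')$ for all late terms, a contradiction.

Continue the induction with
$$F_{n+1}=F_n\cup X_n\cup\{x_{n+1}\},\qquad\varepsilon_{n+1}=\min\{\varepsilon_n/2,\ \delta_n/10\}.$$

**Convergence.** Let $x\in F_n$ and $l\ge n$. At stage $l$, we have $d(x),e(x)\le\varepsilon_l$. So the errors in Proposition 5(2) and (3) are summable. It follows that $\theta^n_t$ converges pointwise, locally uniformly in $t$, to a flow $\theta$. Likewise $\Phi_n$ converges weak\*, locally uniformly on $S$, to a continuous fibrewise affine map $\Phi$. The flow $\theta$ is $2\pi$-periodic if all the $\theta^n$ are.

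For $x\in X_n$, we have $d(x)=0$ at stage $n$. The subsequent errors $\Delta(x)$ therefore add up to at most $5\sum_{l>n}\varepsilon_l\le\delta_n$. Hence
$$\|\theta_t(x)-\theta^n_t(x)\|\le\delta_n,\qquad|\Phi(s)(x)-\Phi_n(s)(x)|\le\delta_n\tag{6.1}$$
for $x\in X_n$, $|t|\le1/\delta_n$ and $\pi(s)\in J_n$.

**The fibre over 0.** By Proposition 5(1), $\Phi(\tau)=\tau\otimes\varphi_0$ for $\tau\in S_0$. These are all the tracial states of $\mathcal A$. They are fixed by each $\theta^n$, and hence by $\theta$.

**The other fibres.** Fix $\beta\in K\setminus\{0\}$. By (K1), $\Phi(S_\beta)$ consists of $\beta$-KMS states for $\theta$. By (P1) and (6.1), $\Phi$ is injective on $S_\beta$.

Let $\omega$ be any $\beta$-KMS state for $\theta$, and let $x=x_k$ for some $k$. For large $n$, (6.1) allows us to apply (P2) at stage $n+1$. We obtain $\omega'$ and $\beta'$, and $\beta'\in J_n$ when $n$ is large.

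Apply Proposition 5(6) to $\omega'$ for the step $n\to n+1$. Bound the resulting term $M_{\beta'}(x)$ by Proposition 5(5) for the step $n-1\to n$. Since $\Phi_n(\cdot)(x)\to\Phi(\cdot)(x)$ locally uniformly, we get
$$\omega(x)\le\max\{\Phi(s)(x):|\pi(s)-\beta|\le2\varepsilon_n\}+o(1).$$
By properness, the right side converges to $\max_{s\in S_\beta}\Phi(s)(x)$. The $x_k$ are dense, and $\Phi(S_\beta)$ is compact and convex. The Hahn–Banach theorem gives $\omega\in\Phi(S_\beta)$.

By (K3), $s\mapsto(\Phi(s),\pi(s))$ is an isomorphism from $S$ onto the part of the KMS bundle of $\theta$ that lies over $K$.

**Conclusion.** In part (b), $K=\mathbb R$, $\mathcal A=A$ and $\theta^n_t=\operatorname{Ad}e^{ith_n}$. So $\theta$ is the required flow.

In part (a), the inclusion $K\subset\mathbb R$ is a proper simplex bundle with a one-point fibre over 0. By the main theorem of [ES], it is the KMS bundle of a $2\pi$-periodic flow $\alpha$ on $\mathcal Z$. By (K2) and (K3), the flow $\theta\otimes\alpha$ on $A\otimes Y\otimes\mathcal Z\cong A$ has KMS bundle $S$. It is $2\pi$-periodic and trace-fixing. ∎

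## 7. Proof of Theorem B

If $S=\emptyset$, take the trivial flow. Otherwise put $K=\pi(S)$. By [Ne, Theorem A], both $S$ and the inclusion $K\subset\mathbb R$ are KMS bundles of $2\pi$-periodic flows on $\mathcal O_\infty$. Let $\mathcal O$ denote $\mathcal O_\infty$ with the second of these flows.

We construct a unital simple separable nuclear algebra $\mathcal L$ with two properties:

* It has a KK-equivalence to $A$ that preserves the class of the unit.
* It has a $2\pi$-periodic flow with exactly one $\beta$-KMS state for each $\beta\in K$.

This suffices. The Kirchberg–Phillips theorem, in its KK form [Ph], gives $\mathcal L\otimes\mathcal O_\infty\cong A$. Equip the factor $\mathcal O_\infty$ with the flow realizing $S$, and apply (K2) and (K3).

**An invariant projection of class $-1$.** We claim that, for some graded space $V$, there is an invariant projection $q\in\mathcal O\otimes B(V)$ of class $-1$ in $K_0(\mathcal O)=\mathbb Z$. It suffices to find one of negative class, since we can then add copies of the unit.

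Suppose there is none. Let $V_N$ have the simple eigenvalues $1,\dots,N$, and let $\mathcal O^{(N)}$ be the fixed point algebra of $\mathcal O\otimes B(V_N)$. The map $K_0(\mathcal O^{(N)})\to\mathbb Z$, divided by $N$, is then a state. Since $\mathcal O^{(N)}$ is nuclear, this state is induced by a tracial state $\tau_N$ [BlR, Ha]. In particular, $\tau_N(1\otimes e_{kk})=1/N$.

Let $\mathbb E$ be averaging over the flow on $\mathcal O$, and put $\omega_N(x)=\tau_N(\mathbb E(x)\otimes1)$. If $x$ is homogeneous of degree $l$, then $x\otimes e_{k,k+l}\in\mathcal O^{(N)}$. Hence
$$|\omega_N(x^*x-xx^*)|\le2|l|\,\|x\|^2/N.$$
A cluster point of the invariant states $\omega_N$ is therefore a trace on $\mathcal O_\infty$, which is impossible. This proves the claim. Put $q_0=1\oplus q$, which has class 0.

**The inductive system.** The algebra $I=C_0(\mathbb R^2)\otimes A$ is KK-equivalent to $A$, and it is quasidiagonal by Voiculescu's theorem [BO, §7.3]. Embed it in some $\prod_lM_{k_l}/\bigoplus_lM_{k_l}$, and let $I_n$ be its preimage in $\prod_{l\ge n}M_{k_l}$. The $I_n$ are separable and nuclear. Their limit under the restriction maps $r_n:I_n\to I_{n+1}$ is $I$.

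Let $D_n$ be $I_n$ with a unit adjoined, carrying the trivial flow. Let $\chi$ be its canonical character, and let $\mathrm{ev}_l$ denote the coordinate representations. For a suitable graded space $U_n$, the formula
$$\Theta_n(d)=\big(r_n(d)\otimes1_{\mathcal O}\big)\oplus\big(\chi(d)1\otimes q\big)\oplus\big(1\otimes(\mathrm{ev}_n\oplus\chi)(d)\otimes q_0\big)$$
defines an injective equivariant \*-homomorphism $D_n\to D_{n+1}\otimes\mathcal O\otimes B(U_n)$.

In KK, we have $D_n\cong I_n\oplus\mathbb C$ and $\mathcal O\otimes B(U_n)\cong\mathbb C$. Under these identifications, $[\Theta_n]=[r_n]\oplus0$.

After dropping finitely many terms, the element of $K_0(I)$ corresponding to $[1_A]$ lifts to $K_0(I_1)$. Choose a full projection $e_1\in D_1\otimes M_m$ whose $K_0(I_1)$-component is such a lift. Put
$$T_n=M_m\otimes\bigotimes_{l<n}(\mathcal O\otimes B(U_l)),\qquad R_n=D_n\otimes T_n,$$
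with connecting maps $\Theta_n\otimes\mathrm{id}$. Let $e_n\in R_n$ be the image of $e_1$, and define $\mathcal L=\varinjlim e_nR_ne_n$.

**Simplicity and KK-class.** A nonzero element of $R_n$ survives under $\chi\otimes\mathrm{id}$ or under some $\mathrm{ev}_l\otimes\mathrm{id}$. So its image in some later $R_{l+1}$ has a nonzero direct summand in the simple algebra $1\otimes T_{l+1}$. That image is therefore full. The same observation, applied to $\chi$, shows inductively that each $e_n$ is full. Thus $\varinjlim R_n$ is simple, and $\mathcal L$ is a full corner of it.

The limit of a sequence of separable nuclear algebras is its homotopy colimit in KK [MN, §2.4]. In KK, the system $(R_n)$ is the direct sum of $(I_n,r_n)$ and a system with zero connecting maps. So $\mathcal L$ is KK-equivalent to $I$, compatibly with the maps from the finite stages. By the choice of $e_1$, the class $[1_{\mathcal L}]$ corresponds to $[1_A]$.

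**KMS states.** Let $\beta\in K$, and let $\psi_n$ be the unique $\beta$-KMS state of $T_n$. A KMS state on the full corner $e_nR_ne_n$ extends uniquely to a positive KMS functional on $R_n$ [LN, Remark 3.3]. By (K2), the KMS states of the corner therefore correspond bijectively to traces $\tau\in T(D_n)$, by restricting and normalizing $\tau\otimes\psi_n$.

In these coordinates, restriction along the connecting map is
$$\tau\mapsto a_n\,\tau\circ r_n+(1-a_n)\tau_n',$$
where $a_n$ and $\tau_n'\in T(D_n)$ do not depend on $\tau$. We have $a_n\le1/2$, because $q_0$ contains a copy of $1_{\mathcal O}$ in degree 0. These continuous maps of nonempty compact sets contract norm distances by a factor of at least 2. Their inverse limit is a single point, so $\mathcal L$ has exactly one $\beta$-KMS state. ∎

## 8. Proof of Theorem D

Let $G=SL_3(\mathbb Z)$. It is residually finite, so by [CCG] it has a minimal subshift $X$ that extends a free odometer and has at least two ergodic invariant probability measures. Put
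$$A=(C(X)\rtimes_rG)\otimes\mathcal Z.$$
This algebra is unital, simple, separable, exact and $\mathcal Z$-stable. Since the action is free, restriction identifies $T(A)$ with the simplex of invariant probability measures on $X$.

**Claim.** *Let $\theta$ be any flow on $A$, and let $\omega_n$ be extremal $\beta_n$-KMS states with $0\ne\beta_n\to0$. If $\omega_n\to\omega$, then $\omega$ is an extremal trace.*

The limit $\omega$ is a trace. Let $(\varrho_n,\xi_n)$ be the GNS representation and vector of $\omega_n$. Then $\varrho_n(A)''$ is a factor, and $\xi_n$ is separating for it [BR, 5.3.9, 5.3.30]. Let $J_n$ be the modular conjugation. For entire analytic $a\in A$,
$$J_n\varrho_n(a^*)J_n\xi_n=\varrho_n(\theta_{i\beta_n/2}(a))\xi_n.$$
By density, $\|\varrho_n(a)\xi_n-J_n\varrho_n(a^*)J_n\xi_n\|\to0$ for every $a\in A$.

Let $u_g\in A$ be the canonical unitaries. The vectors $\xi_n$ are thus asymptotically invariant for the representations $g\mapsto\varrho_n(u_g)J_n\varrho_n(u_g)J_n$. By property (T), for large $n$ there are invariant unit vectors $\eta_n$ with $\|\eta_n-\xi_n\|\to0$.

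Let $\nu_n$ be the spectral measure of $\eta_n$ for $\varrho_n|_{C(X)}$. It is $G$-invariant, and $\nu_n\to\omega|_{C(X)}$.

The spectral projection of an invariant Borel subset of $X$ commutes with the images of $C(X)$, of the $u_g$, and of $\mathcal Z$. It is therefore central in the factor $\varrho_n(A)''$, so it is 0 or 1. Hence $\nu_n$ is ergodic. For a group with property (T), the ergodic measures form a closed set [GW]. So $\omega|_{C(X)}$ is ergodic, which proves the claim.

Now choose a non-extremal $\tau\in T(A)$, and put
$$S=(T(A)\times\{0\})\cup(\{\tau\}\times\mathbb R)\subset T(A)\times\mathbb R.$$
This is a proper simplex bundle with $S_0=T(A)$. For $\beta\ne0$, the point $(\tau,\beta)$ is extreme in its fibre. As $\beta\to0$, these points converge to a non-extreme point of $S_0$. By the claim, this cannot happen in the KMS bundle of a flow on $A$. ∎
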